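\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\newtheorem{crlre}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmrk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\nn}[1]{\|#1\|_{1,\infty}}

\begin{document}
\title{The 2D central limit theorem for block maps on $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang, Liu and Wu conjectured that the iterates of a bounded integrable function on $\R^n$ under their normalized block maps converge to zero or to a Gaussian. We prove this in every dimension and for every value of the parameter. The limit is zero only for the zero function, and the error after $k$ steps is $O(4^{-k})$ in every $L^p$-norm. The main tool is a Young-type inequality for iterated products and convolutions, with a constant independent of the number of iterations. As an application, we obtain Gaussian limits for random surfaces on the diamond lattice without any convexity or continuity of the potential.
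\end{abstract}
\maketitle

\noindent{\bf AMS Subject Classification No.:} 42B10, 46L37, 60F05, 82B28.

\tableofcontents

\section{Introduction}

The second relative commutant of a finite-index subfactor carries a multiplication and a convolution, which are exchanged by Ocneanu's Fourier transform. Liu \cite{Liu} showed that convolution preserves positivity. Jiang, Liu and Wu \cite{JLW1} established the Hausdorff--Young inequality, Young's inequality and uncertainty principles in this setting. Bakshi, Guin and Sruthymurali \cite{BGS} extended these inequalities to inclusions of simple $C^*$-algebras, without using planar diagrams. For recent work beyond finite index, see \cite{QX,WY}.

In \cite{JLW2}, Jiang, Liu and Wu combined the two products into a family of \emph{block maps} $B_\lambda$, $0\le\lambda\le1$, modelled on the renormalization of two-dimensional lattice systems. For an irreducible subfactor of finite index, they proved that every orbit tends to zero or to a multiple of a biprojection. They regard this as a 2D central limit theorem. On $\R^n$, with $\tilde f(x)=\overline{f(-x)}$, the block map is
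\begin{equation}\label{block}
B_\lambda f=\lambda\,\frac{|f*\tilde f|^2}{\|f\|_1\|f\|_2^2}
+(1-\lambda)\,\frac{|f|^2*|\tilde f|^2}{\|f\|_\infty\|f\|_2^2},
\end{equation}
and $2^{n/2}B_\lambda$ fixes every centred Gaussian. They conjectured that under iteration of $2^{n/2}B_\lambda$ every $f\in L^1\cap L^2\cap L^\infty$ converges to zero or to a Gaussian. The conjecture is repeated among the open problems of \cite{JJLRW}. To our knowledge it has remained open for every $n$ and $\lambda$. For $\lambda\in\{0,1\}$ the block map is a Migdal--Kadanoff recursion \cite{Kad}. The closest convergence results that we know for such recursions concern analytic weights on compact groups \cite{Ito,MS}.

Theorem \ref{main} proves the conjecture, removes the alternative of a zero limit and gives a rate. In finite index, Young's inequality makes norms decrease along an orbit, and finite dimensionality supplies limit points. Neither argument applies here. The factor $2^{n/2}$ spoils the monotonicity, and an orbit could a priori spread out, concentrate or develop fine oscillations.

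In their proof of Young's inequality, the authors of \cite{BGS} dominate the square of a convolution by a convolution of squares, and then use positivity for both products. We apply a similar Schwarz inequality alternately on the two sides of the Fourier transform, at every level of the iteration. This gives a Young-type inequality that is uniform in the depth (Theorem \ref{young}). We use it twice: to show that normalized orbits are precompact, and to control the loss in a Fisher information inequality, which forces a Gaussian limit point. Linearization at that point finishes the proof.

Several ideas are borrowed. Theorem \ref{young} is a hierarchical form of the chessboard estimate of Fr\"ohlich, Israel, Lieb and Simon \cite{FILS}. Section \ref{sec:MW} is a Mermin--Wagner argument. It uses opposite shifts as in Pfister \cite{Pf}, and splits a rough weight into a smooth part and a small remainder as in Ioffe, Shlosman and Velenik \cite{ISV}. Chessboard estimates were used for a similar purpose by Mi{\l}o\'s and Peled \cite{MP}. Section \ref{sec:stam} adapts the score projection argument behind Stam's inequality and the entropic central limit theorem \cite{Bl,Ba}.

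\section{Preliminaries}

Throughout, $n\ge1$ and $\lambda\in[0,1]$ are fixed and $T=2^{n/2}B_\lambda$. A \emph{Gaussian} is a function $c\,e^{-\pi\langle Ax,x\rangle}$ with $c>0$ and $A$ a real positive definite matrix. We put $\gamma(x)=e^{-\pi|x|^2}$.

\subsection{Two products and two kinds of positivity}

Write $\F g(\xi)=\hat g(\xi)=\int g(x)e^{-2\pi i x\cdot\xi}\,dx$. Let $\X$ be the real Banach space of continuous, real, even functions on $\R^n$ for which
\[
\|g\|_\X=\|g\|_1+\|\hat g\|_1<\infty .
\]
Then $\X\subset C_0(\R^n)$, and $\|g\|_p\le\|g\|_\X$ for $1\le p\le\infty$. Both the pointwise product and convolution make $\X$ a Banach algebra, and $\F$ is an isometric involution which exchanges them. We also use the norm
\[
\nn{g}=\max(\|g\|_1,\|g\|_\infty),
\]
which is submultiplicative for both products. Let $\PP$ be the set of non-zero $g\in\X$ with $g\ge0$ and $\hat g\ge0$. For $g\in\PP$ we have $\|g\|_\infty=g(0)=\|\hat g\|_1$ and $\|g\|_1=\hat g(0)$.

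\subsection{First properties of the block maps}

\begin{lmma}\label{basic}
\begin{enumerate}
\item If $0\ne f\in L^1\cap L^\infty$, then $Tf\in\PP$.
\item If $f\in\PP$, then $\F(B_\lambda f)=B_{1-\lambda}\hat f$.
\item $T$ commutes with multiplication by positive scalars and with invertible linear changes of variable. It fixes every Gaussian.
\end{enumerate}
\end{lmma}

\begin{proof}
The numerators in \eqref{block} are non-zero, non-negative, continuous and integrable. Their Fourier transforms are $|\hat f|^2*|\hat f(-\,\cdot)|^2$ and $|\F(|f|^2)|^2$, which are non-negative and integrable. A real function with real Fourier transform is even. This proves (1), and the same formulas give (2). The covariance in (3) follows by substitution. Finally, $(\gamma*\gamma)^2=\gamma^2*\gamma^2=2^{-n}\gamma$ and $\|\gamma\|_2^2=2^{-n/2}$, so $T\gamma=\gamma$.
\end{proof}

For $a,b\ge0$ with $a+b>0$, define the four-linear map
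\[
Q_{a,b}(g_1,g_2,g_3,g_4)=a\,(g_1*g_2)(g_3*g_4)+b\,(g_1g_3)*(g_2g_4).
\]
For $f\in\PP$ we have $Tf=Q_{a,b}(f,f,f,f)$, where $a$ and $b$ depend continuously on $f$.

Let $\nu$ be the measure on $\R^n\times\R^n$ given by
\[
\int H\,d\nu=a\iint H(z,z')\,dz\,dz'+b\int H(z,z)\,dz .
\]
Its support contains the diagonal and is invariant under diagonal translations. Put $x_1=\frac x2+z$, $x_2=\frac x2-z$, $x_3=\frac x2+z'$ and $x_4=\frac x2-z'$. Then $Q=Q_{a,b}$ satisfies
\begin{equation}\label{integral}
Q(g_1,g_2,g_3,g_4)(x)=\int\prod_{i=1}^4g_i(x_i)\,d\nu(z,z').
\end{equation}
We use this formula for all Borel functions for which it makes sense. With $\tau_sg=g(\,\cdot+s)$, one checks directly that
\begin{align}
Q(\tau_sg_1,\tau_tg_2,\tau_sg_3,\tau_tg_4)&=\tau_{s+t}\,Q(g_1,g_2,g_3,g_4),\label{shift}\\
\F\,Q_{a,b}(g_1,g_2,g_3,g_4)&=Q_{b,a}(\hat g_1,\hat g_3,\hat g_2,\hat g_4)\qquad(g_i\in\X).\label{dual}
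\end{align}

\subsection{Iterated blocks}

Let $Q_0,Q_1,\dots$ be any sequence of maps of the form $Q_{a,b}$, and let $E_k=\{1,2,3,4\}^k$. Define multilinear maps $Z_k$ of families $(g_e)_{e\in E_k}$ by $Z_0(g)=g$ and
\[
Z_{k+1}\big((g_e)\big)=Q_k\Big(Z_k\big((g_{1e})_{e\in E_k}\big),\dots,Z_k\big((g_{4e})_{e\in E_k}\big)\Big).
\]
Put $\Lambda_k((g_e))=Z_k((g_e))(0)$. We write $\Lambda_k[g]$ when all the arguments equal $g$.

Iterating \eqref{integral} expresses $\Lambda_k$ as an integral against a positive measure. Iterating \eqref{dual} and using $u(0)=\int\hat u$ does the same on the Fourier side. Thus there are positive measures $\mu_k,\mu_k'$ on $(\R^n)^{E_k}$ such that
\begin{equation}\label{two}
\Lambda_k\big((g_e)\big)=\int\prod_e g_e(x_e)\,d\mu_k=\int\prod_e\hat g_e(\xi_e)\,d\mu'_k\qquad(g_e\in\X).
\end{equation}
Both integrals converge absolutely. The first equality holds for all bounded integrable Borel functions, even or not.

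\section{Inequalities for iterated blocks}

\subsection{A Young-type inequality}

This subsection establishes the following estimate. Its constant depends neither on $k$ nor on the maps $Q_j$.

\begin{thm}\label{young}
Let $f\in\PP$. Let $U$ be a ball centred at $0$, of volume $|U|\le1$, such that $f\ge\alpha>0$ on $U-U$. Put $K=(\alpha|U|)^{-1}$. If $S\subset E_k$, and $(g_e)$ is a family in $\X$ with $g_e=f$ for $e\notin S$, then
\[
\big|\Lambda_k\big((g_e)\big)\big|\le\Lambda_k[f]\,\prod_{e\in S}K\nn{g_e}.
\]
\end{thm}

We begin with one Schwarz inequality for each product.

\begin{lmma}\label{schwarz}
Let $g_1,\dots,g_4\in\X$, and write $q_{ijlm}=Q_{a,b}(g_i,g_j,g_l,g_m)$. Then, pointwise,
\[
q_{1234}^2\le q_{1212}\,q_{3434}\qquad\text{and}\qquad
\hat q_{1234}^{\,2}\le\hat q_{1133}\,\hat q_{2244},
\]
and all four factors on the right are non-negative.
\end{lmma}

\begin{proof}
Fix $x$. Apply the Cauchy--Schwarz inequality for the positive semidefinite form $(u,v)\mapsto a\int u\int v+b\int uv$ to
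\[
u(z)=g_1(\tfrac x2+z)g_2(\tfrac x2-z),\qquad v(z)=g_3(\tfrac x2+z)g_4(\tfrac x2-z).
\]
This gives the first inequality. The second follows from the first and \eqref{dual}.
\end{proof}

\begin{lmma}\label{holder}
Put $N_k(g)=|\Lambda_k[g]|^{4^{-k}}$. Then $|\Lambda_k((g_e))|\le\prod_eN_k(g_e)$ for every family $(g_e)$ in $\X$.
\end{lmma}

\begin{proof}
We argue by induction on $k$, for all sequences $(Q_j)$ at once. The case $k=0$ is trivial. For $k\ge1$, let $\Lambda'$ and $N'$ be the objects of depth $k-1$ built from $Q_1,Q_2,\dots$. Then
\begin{equation}\label{peel}
\Lambda_k\big((g_e)\big)=\Lambda'\Big(\big(Q_0(g_{B1},g_{B2},g_{B3},g_{B4})\big)_{B\in E_{k-1}}\Big).
\end{equation}

Suppose that $u,v,w\in\X$ satisfy $v,w\ge0$ and $u^2\le vw$. The first integral in \eqref{two} and the Cauchy--Schwarz inequality give $N'(u)^2\le N'(v)N'(w)$. The second integral gives the same conclusion if instead $\hat v,\hat w\ge0$ and $\hat u^2\le\hat v\hat w$. Applying Lemma \ref{schwarz} to $Q_0$, we therefore get
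\[
N'(q_{1234})^4\le N'(q_{1212})^2N'(q_{3434})^2\le\prod_{i=1}^4N'(q_{iiii})=\prod_{i=1}^4N_k(g_i)^4 .
\]
Now apply the induction hypothesis to \eqref{peel}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{young}.}
Expand $Z_k(g,\dots,g)$ into monomials $W(g)$, each formed from $4^k$ copies of $g$ by products and convolutions. The coefficients are non-negative and independent of $g$. Submultiplicativity gives $|W(g)(0)|\le\nn{g}^{4^k}$.

A monomial in $\ell$ copies of $f$ satisfies $W(f)(x-y)\ge\alpha^\ell|U|^{\ell-1}$ for $x,y\in U$. This follows by induction on $\ell$. For a product one uses $|U|\le1$, and for a convolution one uses
\[
(W_1*W_2)(x-y)\ge\int_UW_1(x-z)W_2(z-y)\,dz.
\]
Hence $W(f)(0)\ge K^{-4^k}$ for each monomial of the expansion. Comparing term by term, we obtain $N_k(g)\le K\nn{g}N_k(f)$. Lemma \ref{holder} now gives the theorem. \qed

\subsection{Uniform continuity along an orbit}\label{sec:MW}

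Our next aim is a modulus of continuity that holds along a whole orbit. No smoothness or moment condition is imposed.

\begin{thm}\label{MW}
Let $f_0\in\PP$ and $f_k=T^kf_0$. There is a constant $C$ such that, for all $k\ge0$ and $y\in\R^n$,
\[
1-\frac{f_k(y)}{f_k(0)}\le C|y|^2+2^{-2^k}
\qquad\text{and}\qquad
1-\frac{\hat f_k(y)}{\hat f_k(0)}\le C|y|^2+2^{-2^k}.
\]
\end{thm}

\begin{lmma}\label{split}
For every $\varepsilon>0$ there are non-negative even functions $\varphi,w\in C_c^\infty(\R^n)$ such that $h=f_0-\varphi^2\ge0$, $\nn{h}\le\varepsilon$, and
\[
\varphi(x+s)\varphi(x-s)\ge\varphi(x)^2-|s|^2w(x)\qquad(x,s\in\R^n).
\]
\end{lmma}

\begin{proof}
The function $\sqrt{f_0}$ is uniformly continuous and vanishes at infinity. Mollify $(\sqrt{f_0}-\eta)_+$ with a sufficiently narrow even kernel. The result $\varphi$ satisfies $(\sqrt{f_0}-2\eta)_+\le\varphi\le\sqrt{f_0}$. As $\eta\to0$, we have $h\to0$ uniformly and, by dominated convergence, in $L^1$.

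The function $s\mapsto\varphi(x+s)\varphi(x-s)$ is even, and its Hessian is bounded uniformly in $x$ and $s$. So it is at least $\varphi(x)^2-C'|s|^2$ for some $C'$. Take $w\ge C'$ on the support of $\varphi$. Off that support the inequality is trivial.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{MW}.}
Since $\lambda$ is arbitrary, Lemma \ref{basic}(2) reduces the second inequality to the first. Choose $Q_j$ with $f_{j+1}=Q_j(f_j,f_j,f_j,f_j)$, so that $\Lambda_k[f_0]=f_k(0)$. Let $K$ be the constant of Theorem \ref{young} for $f_0$, and apply Lemma \ref{split} with $\varepsilon=1/(12K)$.

For $S\subset E_k$, let $u^S$ be the family equal to $h$ on $S$ and to $\varphi^2$ elsewhere. By multilinearity,
\[
f_k=\sum_{S\subset E_k}Z_k(u^S),
\]
and each term is even and non-negative. For $e\notin S$, let $u^{S,e}$ be the family $u^S$ with its entry at $e$ replaced by $w$.

\smallskip
\emph{Step 1: bad blocks are rare.}
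Call a word $B$ of length $k-j$ a \emph{block of level $j$}. We identify it with the set of words in $E_k$ that begin with $B$. If $j\ge1$, its \emph{children} are $B1,\dots,B4$, and these are \emph{siblings} of each other. The empty word is the \emph{root}.

Given $S$, a block of level $0$ is \emph{bad} if it belongs to $S$. A block of higher level is bad if at least two of its children are bad. By induction on $j$, each block $B$ of level $j$ has a list of $6^{2^j-1}$ subsets $Y\subset B$, each of size $2^j$, such that $S$ contains one of them whenever $B$ is bad.

The sum of $\Lambda_k(u^S)$ over all $S\supset Y$ is the value of $\Lambda_k$ on the family equal to $h$ on $Y$ and to $f_0$ elsewhere. By Theorem \ref{young} it is at most $12^{-|Y|}f_k(0)$. Hence
\begin{equation}\label{rare1}
\sum_{S:\ \text{root bad}}\Lambda_k(u^S)\le2^{-2^k}f_k(0).
\end{equation}
Put $C_1=K\nn{w}$. For $e\in E_k$ and a block $B\not\ni e$ of level $j$, the same argument gives
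\begin{equation}\label{rare2}
\sum_{S\not\ni e}\Lambda_k(u^{S,e})\le C_1f_k(0),\qquad
\sum_{S\not\ni e:\ B\text{ bad}}\Lambda_k(u^{S,e})\le C_12^{-2^j}f_k(0).
\end{equation}

\smallskip
\emph{Step 2: distributing the shift.}
Fix $S$ for which the root is not bad. We assign a vector to every block, starting with $y$ at the root, so that every bad block receives $0$. Suppose that a block has received $s$.
\begin{itemize}
\item If it has no bad child, each child receives $s/2$.
\item If it has exactly one bad child, consider the pairs of children $\{1,3\}$ and $\{2,4\}$. Both members of the pair containing the bad child receive $0$. Both members of the other pair receive $s$.
\item Otherwise the block is bad, so $s=0$, and each child receives $0$.
\end{itemize}
Let $s_e$ be the vector received by $e\in E_k$. Then $s_e=0$ for $e\in S$.

From parent to child the length of the vector never increases, and it is at least halved unless the child has a bad sibling. Let $\mathcal B_j(e)$ be the set of three siblings of the level $j$ block containing $e$. Considering the highest level at which one of these is bad, we find
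\begin{equation}\label{cost}
|s_e|^2\le4^{-k}|y|^2\Big(1+\sum_{j=0}^{k-1}4^{j+1}\sum_{B\in\mathcal B_j(e)}\mathbf 1_{B\text{ bad}}\Big).
\end{equation}

\smallskip
\emph{Step 3: the cost of the shift.}
By \eqref{shift} and evenness,
\[
Z_k(u^S)(y)=\int\prod_eu^S_e(x_e+s_e)\,d\mu_k=\int\prod_eu^S_e(x_e-s_e)\,d\mu_k .
\]
Averaging the two integrands and passing to their geometric mean gives
\[
Z_k(u^S)(y)\ge\int\prod_{e\in S}h(x_e)\prod_{e\notin S}\varphi(x_e+s_e)\varphi(x_e-s_e)\,d\mu_k .
\]
For non-negative numbers one has $\prod(b_e-c_e)_+\ge\prod b_e-\sum_ec_e\prod_{e'\ne e}b_{e'}$. So Lemma \ref{split} yields
\[
Z_k(u^S)(y)\ge\Lambda_k(u^S)-\sum_{e\notin S}|s_e|^2\Lambda_k(u^{S,e}).
\]
Sum this over all $S$ for which the root is not bad. By \eqref{rare1}, \eqref{rare2}, \eqref{cost} and $|E_k|=4^k$,
\[
\frac{f_k(y)}{f_k(0)}\ge1-2^{-2^k}-C_1|y|^2\Big(1+3\sum_{j\ge0}4^{j+1}2^{-2^j}\Big).
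\]
The series converges, which proves the theorem. \qed

\subsection{A Fisher information inequality}\label{sec:stam}

For a non-negative $C^2$ function $p$, put
\[
Jp=\frac{|\nabla p|^2}{p}-\Delta p .
\]
Here and below, such a quotient is $0$ where its denominator vanishes. Note that $\nabla p=0$ at the zeros of $p$. If the Hessian of $p$ has norm at most $M$ everywhere, then Taylor's formula and $p\ge0$ give
\begin{equation}\label{glaeser}
|\nabla p|^2\le2Mp,
\end{equation}
so $Jp$ is a bounded Borel function.

\begin{thm}\label{stam}
Let $p\in\PP$ be $C^2$ with bounded Hessian. Let $Q=Q_{a,b}$ and $P=Q(p,p,p,p)$. Then $P$ is $C^2$, and
\[
D:=Q(Jp,p,p,p)-JP\ge0 .
\]
If $D$ vanishes on a non-empty open set on which $P>0$, then $p$ is a Gaussian.
\end{thm}

\begin{proof}
Put $F(x,z,z')=\prod_ip(x_i)$, so that $P=\int F\,d\nu$. Derivatives of $F$ are taken in $x$.

By \eqref{glaeser}, $\nabla p\in L^2\cap L^\infty$. Each derivative of $F$ of order at most two is a combination of products $\prod_i g_i(x_i)$. In the corresponding expressions $Q(g_1,\dots,g_4)$, every convolution is of type $L^1*L^\infty$ or $L^2*L^2$. These integrals therefore converge absolutely, with bounds uniform in $x$, and are continuous in $x$. By Fubini's theorem they give the distributional derivatives of $P$. Thus $P$ is $C^2$, and we may differentiate twice under the integral.

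The product rule gives
\[
\frac{|\nabla F|^2}{F}-\Delta F=\frac14\sum_{i=1}^4Jp(x_i)\prod_{j\ne i}p(x_j).
\]
This remains true where some $p(x_i)=0$, because then $\nabla p(x_i)=0$. Each of the four summands integrates to $Q(Jp,p,p,p)$. Hence
\begin{equation}\label{defect}
D=\int\frac{|\nabla F|^2}{F}\,d\nu-\frac{|\nabla P|^2}{P}.
\end{equation}
This is $0$ where $P=0$. Where $P>0$, it equals
\[
\int_{\{F>0\}}\Big|\frac{\nabla F}{F}-\frac{\nabla P}{P}\Big|^2F\,d\nu\ \ge\ 0 .
\]

Now suppose that $D=0$ and $P>0$ on a non-empty open set $O$. By continuity, the last integrand vanishes on the part of the support of $\nu$ where $F>0$. Taking $z=z'$, we obtain
\[
\nabla\log p(u)+\nabla\log p(v)=\nabla\log P(u+v)
\]
whenever $u+v\in O$ and $p(u)p(v)>0$.

Fix $x\in O$, and let $V=\{u:p(u)p(x-u)>0\}$. This set is open, invariant under $u\mapsto x-u$, and non-empty because $P(x)>0$. Differentiating the last identity in $u$ shows that the Hessian of $\log p$ is constant on $V$, equal to the Hessian of $\log P$ at $x$. So on each component of $V$, the function $p(u)p(x-u)$ is the exponential of a polynomial. It cannot tend to zero at a boundary point, and therefore $V=\R^n$. Hence $\log p$ is a polynomial of degree at most two. Since $p$ is even and integrable, it is a Gaussian.
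\end{proof}

\section{The central limit theorem}

This section proves the conjecture, in the following form.

\begin{thm}[2D central limit theorem]\label{main}
Let $n\ge1$ and $0\le\lambda\le1$, and let $f$ be a non-zero complex-valued function in $L^1(\R^n)\cap L^\infty(\R^n)$. There are $c>0$, a real positive definite matrix $A$ and a constant $C$ such that
\[
\big\|(2^{n/2}B_\lambda)^kf-c\,e^{-\pi\langle Ax,x\rangle}\big\|_\X\le C\,4^{-k}\qquad(k\ge1).
\]
In particular, the same bound holds in $L^p(\R^n)$ for all $1\le p\le\infty$.
\end{thm}

By Lemma \ref{basic}(1), it suffices to study an orbit $f_k=T^kf_0$ with $f_0\in\PP$. Put $p_k=f_k/f_k(0)$. The map $Rp=Tp/(Tp)(0)$ is continuous on $\PP$, and $p_{k+1}=Rp_k$. We write $Rp=Q^p(p,p,p,p)$, where $Q^p$ is of the form $Q_{a,b}$ with coefficients continuous in $p$.

\subsection{The limit set}

Let $\Omega$ be the set of subsequential limits of $(p_k)$ in $\X$.

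\begin{lmma}\label{compact}
The set $\Omega$ is a non-empty compact subset of $\PP$, and $R\Omega\subset\Omega$. There is a constant $C$ such that every $p\in\Omega$ satisfies $p(0)=1$ and $1-p(y)\le C|y|^2$. The elements of $\Omega$ are $C^2$ with uniformly bounded Hessians, and $p\mapsto\nabla p$ is continuous from $\Omega$ to $L^\infty$.
\end{lmma}

\begin{proof}
Put $v_k=\|p_k\|_1$. Then $p_k$ is the characteristic function of the probability density $\hat p_k$, and $\hat p_k/v_k$ is that of the probability density $p_k/v_k$. By Theorem \ref{MW}, both families of characteristic functions are equicontinuous at $0$. They are therefore uniformly equicontinuous, and both families of densities are tight.

Equicontinuity at $0$ also bounds $\int p_k=v_k$ and $\int\hat p_k/v_k=1/v_k$ away from zero. So $(p_k)$ and $(\hat p_k)$ are uniformly bounded and equicontinuous, with uniformly small $L^1$ tails. By the Arzel\`a--Ascoli theorem both are precompact in $L^1$. Hence $(p_k)$ is precompact in $\X$. The assertions in the first two sentences of the lemma follow by passing to the limit.

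For $p\in\Omega$ we have $\int(1-\cos2\pi y\cdot\xi)\,\hat p(\xi)\,d\xi\le C|y|^2$. Divide by $|y|^2$ and let $y\to0$ along the axes. Fatou's lemma bounds $\int|\xi|^2\hat p$ uniformly on $\Omega$, which gives the assertion on Hessians. The continuity of the gradient follows from
\[
\int|\xi|\,|\hat p-\hat q|\le\Big(\int|\xi|^2(\hat p+\hat q)\Big)^{1/2}\|\hat p-\hat q\|_1^{1/2}.\qedhere
\]
\end{proof}

\begin{ppsn}\label{limitpoint}
The set $\Omega$ contains a Gaussian.
\end{ppsn}

\begin{proof}
Suppose that it does not. By Lemma \ref{compact}, one constant $K$ serves in Theorem \ref{young} for every element of $\Omega$. By compactness, we can choose $\eta\in(0,1)$ such that
\begin{equation}\label{eta}
K\nn{\min(p,\eta)}\le\tfrac12\qquad(p\in\Omega).
\end{equation}

\smallskip
\emph{Step 1: a uniform defect.}
For $p\in\Omega$, let $D_p$ be the function $D$ of Theorem \ref{stam} for $Q=Q^p$. Put
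\[
G_p=Q^{Rp}(D_p,Rp,Rp,Rp).
\]
The function $(p,x)\mapsto D_p(x)$ is lower semicontinuous on $\Omega\times\R^n$. Indeed, the first term of \eqref{defect} is lower semicontinuous by Lemma \ref{compact} and Fatou's lemma. The second is continuous where $Rp(x)>0$. At all other points $D_p(x)$ takes its least possible value $0$. By Fatou's lemma again, $(p,x)\mapsto G_p(x)$ is lower semicontinuous.

We claim that $G_p(x)>0$ whenever $R^2p(x)>0$. Let $\nu$ be the measure belonging to $Q^{Rp}$. Since $R^2p(x)>0$, there is a point of the support of $\nu$ at which all four numbers $Rp(x_i)$ are positive. Suppose that $G_p(x)=0$. Its integrand in \eqref{integral} is non-negative and lower semicontinuous, so it vanishes on the whole support of $\nu$. Moving the chosen point by small diagonal translations shows that $D_p$ vanishes near $x_1$, where $Rp>0$. By Theorem \ref{stam}, $p$ is then a Gaussian, contrary to our assumption.

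The set $\{(p,x)\in\Omega\times\R^n:R^2p(x)\ge\eta\}$ is compact, because $\Omega$ is also compact in $C_0(\R^n)$. So there is $\kappa>0$ such that
\begin{equation}\label{kappa}
G_p\ge\kappa\,\mathbf 1_{\{R^2p\ge\eta\}}\qquad(p\in\Omega).
\end{equation}

\smallskip
\emph{Step 2: test measures.}
Fix $q_0\in\Omega$, and put $q_j=R^jq_0$ and $Q_j=Q^{q_j}$. For $k\ge3$, define finite positive measures $\sigma_k,\dots,\sigma_0$ on $\R^n$ by
\[
\sigma_k(g)=g(0),\qquad\sigma_j(g)=\sigma_{j+1}\big(Q_j(g,q_j,q_j,q_j)\big).
\]
Then $\sigma_j(q_j)=q_k(0)=1$. Moreover, $\sigma_j(g)$ is the form $\Lambda_{k-j}$ built from $Q_j,Q_{j+1},\dots$, evaluated with one argument equal to $g$ and all others equal to $q_j$. Theorem \ref{young} gives
\begin{equation}\label{sigma}
|\sigma_j(g)|\le K\nn{g}
\end{equation}
for $g\in\X$. By density, this holds for all real even $g\in L^1\cap C_0$. Since $q_j\le\min(q_j,\eta)+\mathbf 1_{\{q_j\ge\eta\}}$, it follows from \eqref{eta} that $\sigma_j(\{q_j\ge\eta\})\ge\frac12$. Together with \eqref{kappa}, this gives
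\begin{equation}\label{loss}
\sigma_{j+1}(D_{q_j})=\sigma_{j+2}(G_{q_j})\ge\kappa/2\qquad(0\le j\le k-2).
\end{equation}

\smallskip
\emph{Step 3: the total defect is bounded.}
By the definition of $D$, we have $\sigma_{j+1}(D_{q_j})=\sigma_j(Jq_j)-\sigma_{j+1}(Jq_{j+1})$. Also $Jq_k(0)=-\Delta q_k(0)\ge0$, since $q_k$ attains its maximum at $0$. Therefore
\[
\sum_{j=1}^{k-1}\sigma_{j+1}(D_{q_j})\le\sigma_1(Jq_1).
\]
By Theorem \ref{stam}, $Jq_1\le w$, where $w=(\sup|Jq_0|)\,Q_0(1,q_0,q_0,q_0)$. The function $w$ is a linear combination of $q_0*q_0$ and $q_0*q_0^2$, so it lies in $\X$. It does not depend on $k$. Now \eqref{sigma} and \eqref{loss} give $(k-2)\kappa/2\le K\nn{w}$ for every $k\ge3$, which is impossible.
\end{proof}

\subsection{Stability of the Gaussians}

On $\PP$ we have
\[
Tg=\frac{2^{n/2}}{\int g^2}\Big(\lambda\,\frac{(g*g)^2}{\int g}+(1-\lambda)\,\frac{g^2*g^2}{g(0)}\Big).
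\]
This formula defines a smooth map on a neighbourhood of $\gamma$ in $\X$. In this subsection $T$ denotes that map, and $L$ is its derivative at $\gamma$. Let $\X_{2i}$ be the space of functions $H\gamma$, where $H$ is an even real polynomial of degree at most $2i$.

\begin{lmma}\label{linear}
The operator $L$ is the identity on $\X_2$. The induced operator $\bar L$ on $\X/\X_2$ satisfies $\|\bar L^k\|=O(4^{-k})$.
\end{lmma}

\begin{proof}
The Gaussians form a smooth manifold of fixed points, with tangent space $\X_2$ at $\gamma$. This gives the first assertion.

Let $Q=Q^\gamma$. Since $(\gamma*\gamma)^2$ and $\gamma^2*\gamma^2$ are multiples of $\gamma$, we have
\[
Lh=4Q(h,\gamma,\gamma,\gamma)+\ell(h)\gamma
\]
for a bounded linear functional $\ell$.

The operator $L$ is compact. Indeed, $h\mapsto(h*\gamma)(\gamma*\gamma)$ maps bounded subsets of $\X$ to bounded subsets of the Schwartz space. So does $h\mapsto(h\gamma)*\gamma^2$, as one sees by taking Fourier transforms. Such subsets are precompact in the Schwartz space, and hence in $\X$.

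We have $\gamma(\frac x2+z)\gamma(\frac x2-z)=\gamma(x)^{1/2}\gamma(z)^2$. So \eqref{integral} and $Q(\gamma,\gamma,\gamma,\gamma)=\gamma$ give
\[
Q(H\gamma,\gamma,\gamma,\gamma)(x)=\gamma(x)\int H(\tfrac x2+z)\,d\rho(z),
\]
where $\rho$ is a symmetric probability measure with all moments finite, independent of $x$. Hence $L$ preserves each $\X_{2i}$, and for $i\ge1$ it acts on $\X_{2i}/\X_{2i-2}$ as the scalar $4^{1-i}$.

The union of the spaces $\X_{2i}$ is dense in $\X$. To see this, multiply an element of $\X$ by a wide Gaussian and convolve with a narrow one. This approximates it by an even Schwartz function, whose Hermite expansion converges in the Schwartz space.

Consider the compact operator induced by $L$ on the complexification of $\X/\X_4$. A spectral value $\zeta$ with $|\zeta|>1/16$ would be an eigenvalue of its adjoint. But $L-\zeta$ is invertible on every $\X_{2i}/\X_4$ with $i\ge3$, so the eigenfunctional would vanish on a dense subspace. The spectral radius on $\X/\X_4$ is therefore at most $1/16$.

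Thus $\bar L$ is block triangular. One diagonal block is the scalar $1/4$ on $\X_4/\X_2$, and the other has spectral radius at most $1/16$. The bound follows.
\end{proof}

\begin{ppsn}\label{stable}
Every Gaussian has a neighbourhood in $\X$ such that, for each $g\in\PP$ in that neighbourhood, $T^kg$ converges in $\X$ to a Gaussian with error $O(4^{-k})$.
\end{ppsn}

\begin{proof}
By Lemma \ref{basic}(3) we may work near $\gamma$. Choose a closed complement $\mathcal Y$ of $\X_2$, and identify it with $\X/\X_2$. By Lemma \ref{linear}, it has an equivalent norm $|\cdot|$ in which $\bar L$ has norm less than $1/3$.

By the inverse function theorem, $(m,y)\mapsto m+y$ is a smooth chart near $\gamma$, where $m$ is a Gaussian and $y\in\mathcal Y$. Write $T(m+y)=m'+y'$. When $y=0$ we have $(m',y')=(m,0)$, and $\partial y'/\partial y=\bar L$ at $(\gamma,0)$. So in a small product neighbourhood of $(\gamma,0)$,
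\[
|y'|\le\tfrac13|y|\qquad\text{and}\qquad\|m'-m\|_\X\le C|y| .
\]
An orbit starting close enough to $\gamma$ therefore stays in this neighbourhood. It converges to a Gaussian with error $O(3^{-k})$.

To improve the rate, use Lemma \ref{basic}(3) to arrange that the limit is $\gamma$. Then $h_k=T^kg-\gamma$ satisfies $h_{k+1}=Lh_k+O(9^{-k})$. By Lemma \ref{linear}, the class of $h_k$ in $\X/\X_2$ has norm $O(4^{-k})$. Since $L-1$ vanishes on $\X_2$, it follows that $h_{k+1}-h_k=O(4^{-k})$. As $h_k\to0$, summation gives $h_k=O(4^{-k})$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}
By Proposition \ref{limitpoint}, a subsequence of $(p_k)$ converges in $\X$ to a Gaussian. So some $p_{k_0}$ lies in the neighbourhood given by Proposition \ref{stable}. Since $f_{k_0+j}=f_{k_0}(0)\,T^jp_{k_0}$ and $f_{k_0}(0)>0$, the theorem follows. \qed

\begin{rmrk}
The map $B_\lambda$ is homogeneous of degree one, so Theorem \ref{main} covers every normalization. The iterates of a non-zero function under $tB_\lambda$ tend to zero if $0<t<2^{n/2}$, and are unbounded if $t>2^{n/2}$.
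\end{rmrk}

\section{Appendix}

We close with an application and a contrasting example.

\subsection{Random surfaces on the diamond lattice}

Let $\Gamma_0$ be a single edge, and call one of its endpoints $o$. Obtain $\Gamma_{k+1}$ from $\Gamma_k$ by replacing each edge with two parallel paths of length two. Let $V:\R^n\to\R\cup\{+\infty\}$ be an even Borel function, bounded below, with $0<\int e^{-V}<\infty$. Consider fields $\phi$ from the vertices of $\Gamma_k$ to $\R^n$ with $\phi(o)=0$. Let $\mathbb P^V_k$ be the probability measure on these fields with density proportional to
\[
\prod_{\{u,v\}\text{ an edge of }\Gamma_k}e^{-V(\phi(u)-\phi(v))}.
\]

\begin{crlre}
There is a positive definite quadratic form $V_\infty$ with the following property. For every $j$, the marginal of $\mathbb P_k^V$ on the vertices of $\Gamma_j$ converges in total variation, as $k\to\infty$, to the Gaussian free field $\mathbb P_j^{V_\infty}$.
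\end{crlre}

\begin{proof}
Take $\lambda=1$. Integrating out the newest vertices replaces an edge weight $g$ by $(g*g)^2$. So the marginal has density proportional to the product of $(T^{k-j}e^{-V})(\phi(u)-\phi(v))$ over the edges of $\Gamma_j$.

For arbitrary edge weights $g_e$, the $L^1$-norm of such a product is at most $\prod_e\nn{g_e}$. To see this, integrate along a spanning tree and bound the other factors uniformly. By multilinearity and Theorem \ref{main}, the unnormalized densities converge in $L^1$. The limit is a positive multiple of the density of $\mathbb P_j^{V_\infty}$, where $V_\infty(x)=\pi\langle Ax,x\rangle$.
\end{proof}

\subsection{The group of order two}

In finite index, the zero limit does occur for non-zero initial data; the following is the Ising example of \cite{JLW2}. Take $\mathbb Z_2$ with counting measure, $\lambda=1$ and $f=(1,t)$ with $0<t<1$. Then
\[
B_1f=\frac{1+t^2}{1+t}\Big(1,\ \frac{4t^2}{(1+t^2)^2}\Big).
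\]
If $t$ is the root of $t^3+t^2+3t=1$ in $(0,1)$, then $B_1f=\theta f$ with $0<\theta<1$. The orbit tends to zero while keeping a shape that is not a biprojection. Theorem \ref{main} shows that no such critical shape exists in $L^1(\R^n)\cap L^\infty(\R^n)$.

\begin{thebibliography}{99}

\bibitem{BGS} K. C. Bakshi, S. Guin and Sruthymurali, Fourier-theoretic inequalities for inclusions of simple $C^*$-algebras, \emph{New York J. Math.} \textbf{29} (2023).

\bibitem{Ba} A. R. Barron, Entropy and the central limit theorem, \emph{Ann. Probab.} \textbf{14} (1986).

\bibitem{Bl} N. M. Blachman, The convolution inequality for entropy powers, \emph{IEEE Trans. Inform. Theory} \textbf{11} (1965).

\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb and B. Simon, Phase transitions and reflection positivity. I, \emph{Comm. Math. Phys.} \textbf{62} (1978).

\bibitem{ISV} D. Ioffe, S. Shlosman and Y. Velenik, 2D models of statistical physics with continuous symmetry: the case of singular interactions, \emph{Comm. Math. Phys.} \textbf{226} (2002).

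\bibitem{Ito} K. R. Ito, Permanent quark confinement in four-dimensional hierarchical lattice gauge theories of Migdal--Kadanoff type, \emph{Phys. Rev. Lett.} \textbf{55} (1985).

\bibitem{JJLRW} A. Jaffe, C. Jiang, Z. Liu, Y. Ren and J. Wu, Quantum Fourier analysis, \emph{Proc. Natl. Acad. Sci. USA} \textbf{117} (2020).

\bibitem{JLW1} C. Jiang, Z. Liu and J. Wu, Noncommutative uncertainty principles, \emph{J. Funct. Anal.} \textbf{270} (2016).

\bibitem{JLW2} C. Jiang, Z. Liu and J. Wu, Block maps and Fourier analysis, \emph{Sci. China Math.} \textbf{62} (2019).

\bibitem{Kad} L. P. Kadanoff, Notes on Migdal's recursion formulas, \emph{Ann. Physics} \textbf{100} (1976).

\bibitem{Liu} Z. Liu, Exchange relation planar algebras of small rank, \emph{Trans. Amer. Math. Soc.} \textbf{368} (2016).

\bibitem{MP} P. Mi{\l}o\'s and R. Peled, Delocalization of two-dimensional random surfaces with hard-core constraints, \emph{Comm. Math. Phys.} \textbf{340} (2015).

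\bibitem{MS} V. F. M\"uller and J. Schiemann, Convergence of Migdal--Kadanoff iterations in non-abelian lattice gauge models, \emph{Comm. Math. Phys.} \textbf{97} (1985).

\bibitem{Pf} C.-E. Pfister, On the symmetry of the Gibbs states in two dimensional lattice systems, \emph{Comm. Math. Phys.} \textbf{79} (1981).

\bibitem{QX} H. Qiu and X. Xiong, Noncommutative sharp Hausdorff--Young inequality, arXiv:2609.10424.

\bibitem{WY} J. Wu and F. Yang, Sharp Hausdorff--Young inequalities for some locally compact quantum groups, arXiv:2611.05863.

\end{thebibliography}
\end{document}
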